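\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\tX}{{\tilde X}}

\begin{document}

\title{Normal triple planes with branch curve of degree at most 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the normal triple covers of $\PP^2$ with branch curve of degree at most $14$ form sixteen irreducible families, which we describe. We also find all values of the geometric genus and the irregularity of their desingularizations. This settles the case of degree $10$ left open by Ciliberto and Miranda.
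\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The problem of listing the triple covers of the plane according to the degree $d$ of the branch curve goes back to Du Val \cite{Du1,Du2}, who treated the range $d\le 14$ under tacit assumptions of generality. Modern work rests on the structure theory of Miranda \cite{M} and Casnati--Ekedahl \cite{CE}, and mostly concerns smooth covers. Faenzi, Polizzi and Vall\`es \cite{FPV} study general triple planes with $p_g=q=0$. Istrati, Pokora and Rollenske \cite{IPR} study those whose dual Tschirnhausen bundle is a quotient of a sum of three line bundles.

For covers that are only normal, the case $d=6$ was studied by Shirane \cite{Sh}. Ciliberto and Miranda \cite{CM} classified the non--cyclic ones with $d\le 10$, up to one case. They could not decide whether there are covers with $d=10$, $p_g=0$, $q=1$, either ruled or properly elliptic. They also proposed the cases $d=12$ and $d=14$ for future work.

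Here we treat the whole range $d\le14$, assuming only normality. We prove that there are exactly sixteen irreducible families, and that the general member of each is smooth (Theorem \ref{thm:main}). The smooth members are essentially those found in the papers just quoted. What is new is that every normal triple plane in this range, whatever its singularities, is given by equations of the same shape. Singular members can be birationally very different from smooth ones, and we determine all their possible pairs $(p_g,q)$. We do not list the configurations of singular points.

The paper is organized as follows. Section \ref{sec:prel} contains notation and two lemmas, and Section \ref{sec:class} contains the classification. Its main step is that, for $d\le 16$, only two families have $H^1(\OO_X)\ne0$. In the remaining cases we compute the free resolution of the Tschirnhausen bundle, extending what is done in \cite{FPV} for general covers with $p_g=q=0$.

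In Section \ref{sec:irr} we bound the irregularity in every degree. Apart from cones and the symmetric square of an elliptic curve, an irregular triple plane has $d\ge 4q+6$ if its Albanese image is a curve, and $d\ge4q+4$ otherwise. The first bound is attained for every $q$, and the second for $q=2$.

In Section \ref{sec:10} we answer the question of \cite{CM}: the properly elliptic case does not occur, while the ruled case occurs in exactly two numerical types. In Section \ref{sec:1214} we find the pairs $(p_g,q)$ for $d=12$ and $d=14$. One of them, for $d=12$, is realized by an abelian surface.

\section{Preliminaries and notation}\label{sec:prel}

\subsection{General facts}
A \emph{triple plane} is a finite morphism $\pi:X\to\PP^2$ of degree $3$, with $X$ a normal irreducible complex surface. Cyclic covers are allowed. We let $\tX\to X$ be the minimal desingularization, and $p_g,q$ always refer to $\tX$.

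The branch curve is $B=B_1+2B_2$, with simple ramification over $B_1$ and total ramification over $B_2$. Its degree is $d=2h\geq 4$. The pull--back $C$ of a general line, on $X$ or on $\tX$, is a smooth irreducible curve of genus $g=h-2$, with
\[
C^2=3,\qquad K_\tX\cdot C=d-9 .
\]
It meets every $(-1)$--curve of $\tX$.

The map $\pi$ is flat and $\pi_*\OO_X=\OO\oplus E$, where $\OO=\OO_{\PP^2}$ and $E$ is the \emph{Tschirnhausen bundle}, of rank $2$ and degree $-h$. We set
\[
\F=E^\vee(-2),\qquad\text{so that}\quad c_1(\F)=h-4 .
\]
By duality $h^i(E)=h^{2-i}(\F(-1))$, and this equals $h^i(\OO_X)$ for $i=1,2$. One has $p_g\le h^2(\OO_X)$.

\subsection{The cubic form}\label{ssec:cubic}
By \cite[Thm.~1.1]{M}, flat triple covers with Tschirnhausen bundle $E$ correspond to sections $\eta$ of
\[
S^3E^\vee\otimes\det E=(S^3\F)(6-h),
\]
and this construction works in families. Let $P=\PP(\F)$ be the bundle of rank one quotients, $\xi$ its tautological class and $H$ the pull--back of a line. Then $\eta$ defines a divisor
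\[
X'\in|3\xi+(6-h)H|,\qquad \omega_{X'}=\OO_{X'}(\xi-H).
\]
Over the points where $\eta\neq0$, the surfaces $X$ and $X'$ are isomorphic \cite{CE}. Over a zero of $\eta$ there is a single point of $X$, of embedding dimension $4$. As $X$ is normal, $\eta$ has finitely many zeros. So $X'$ is reduced, irreducible and birational to $X$, and its singular locus lies over a finite subset of $\PP^2$.

Write $c_i=c_i(\F)$. We have $\xi H^2=1$, $\xi^2H=c_1$, $\xi^3=c_1^2-c_2$, and Riemann--Roch gives $\chi(\OO_X)=1+c_1(c_1+1)/2-c_2$. Hence
\begin{equation}\label{eq:K2}
K_{X'}^2=3\chi(\OO_X)-\tfrac12(h-3)(12-h).
\end{equation}
Let $Y$ be the minimal desingularization of the normalization of $X'$. It maps to $X$, and
\begin{equation}\label{eq:KY}
K_Y=\xi-H-\Delta
\end{equation}
with $\Delta\ge0$ supported on the conductor and on the exceptional curves.

\begin{lemma}\label{lem:rat}
If $X$ has rational singularities, then $K_\tX^2=K_{X'}^2$.
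\end{lemma}

\begin{proof}
Over an affine open subset of $\PP^2$ the sheaf $\omega_{X'}$ is generated by its sections. These are $2$--forms regular on the smooth locus of $X$, hence on $Y$, because the singularities are rational. Thus $\Delta=0$. Then $K_Y$ is non--negative on the curves contracted by $Y\to\PP^2$, so $Y=\tX$.
\end{proof}

\subsection{Elliptic ruled surfaces}

\begin{lemma}\label{lem:ruled}
Let $S$ be a smooth surface, birationally ruled over an elliptic curve with general fibre $F$, and let $N=-K_S^2$. Let $L$ be a nef divisor which is positive on all $(-1)$--curves, and let $n=L\cdot F$. Then $S$ is obtained from a minimal ruled surface by $N$ blow--ups, whose total exceptional divisors $E_i$ satisfy $1\le m_i:=L\cdot E_i\le n/2$, and
\[
L^2+nK_S\cdot L=\sum_{i=1}^Nm_i(n-m_i)\ge N(n-1).
\]
\end{lemma}

\begin{proof}
A singular fibre contains either two $(-1)$--curves or a multiple one. So at each step we can contract a curve on which the image of $L$ has degree at most $n/2$. Each $E_i$ contains a $(-1)$--curve, so $m_i\ge1$. On the minimal model the image of $2L+nK_S$ is orthogonal to $F$, hence has square zero. Therefore $(2L+nK_S)^2=-\sum(2m_i-n)^2$, which is the formula.
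\end{proof}

\subsection{Two constructions}\label{ssec:two}
The following constructions go back to Pompilj \cite{P}; see \cite[\S2]{CM}.

Let $\Gamma$ be a smooth plane cubic. The surface $\{(t,\ell)\in\Gamma\times\check\PP^2: t\in\ell\}$ is the symmetric square $\Gamma[2]$. It is a triple cover of $\check\PP^2$ with $d=6$ and $E=\Omega^1$ \cite[p.~1158]{M}. As in \cite{CM}, we call it the \emph{basic exceptional example}.

Let $\tau:\Gamma\to\PP^1$ be a triple cover, with $\Gamma$ smooth and irreducible of any genus. Let $\psi:\PP^2\dashrightarrow\PP^1$ be a pencil with irreducible general member. The normalization of $\PP^2$ in the function field of the fibre product is a triple plane $X(\psi,\tau)$. Its branch curve is read off from the local monodromy. A component of multiplicity $m$ of $\psi^*(t)$ lies in $B_1$ if and only if $t$ is a simple branch point of $\tau$ and $2\nmid m$. It lies in $B_2$ if and only if $t$ is a total branch point and $3\nmid m$.

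If $\psi$ is a pencil of lines we call $X(\psi,\tau)$ a \emph{cone}. Cones exist for all even $d\ge4$, and have $p_g=0$, $q=g$.

\section{The classification}\label{sec:class}

\subsection{The statement}
A rank $2$ vector bundle $\G$ on $\PP^2$ has \emph{type} $[k;u,v]$, with $u\le v$, if there is an exact sequence
\[
0\to\OO(-1)^k\to\OO^k\oplus\OO(u)\oplus\OO(v)\to\G\to0 .
\]
Thus type $[0;u,v]$ means $\G=\OO(u)\oplus\OO(v)$, and type $[1;0,0]$ means $\G=T(-1)$, where $T$ is the tangent bundle.

\begin{theorem}\label{thm:main}
The triple planes with $d\le14$ form sixteen irreducible families, distinguished by $d$, $h^1(\OO_X)$ and $p:=h^2(\OO_X)$. The general member of each family is smooth.

Two families have $h^1(\OO_X)=1$ and $p=0$. One consists of the basic exceptional examples, with $d=6$. The other has $d=12$ and consists of the normal fibre products $\PP^2\times_{\check\PP^2}\Gamma[2]$, where $\PP^2\to\check\PP^2$ is a morphism given by conics.

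The other fourteen have $h^1(\OO_X)=0$. Each consists of all the normal covers whose bundle $\F$ is as in one row of the following table. The last two columns refer to the general member.
\[
\begin{array}{c|c|c|r|l}
d&p&\F&K^2&\text{general member}\\ \hline
4&0&[0;-1,-1]&8&\text{cubic scroll}\\
6&0&[0;-1,0]&3&\text{cubic surface}\\
8&0&[0;0,0]&-1&\text{rational}\\ \hline
10&0&[1;0,0]&-4&\text{rational}\\
10&1&[0;0,1]&-1&\text{K3 blown up at one point}\\ \hline
12&0&[2;0,0]&-6&\text{rational}\\
12&1&[1;0,1]&-3&\text{K3 blown up at three points}\\
12&2&[0;1,1]&0&\text{properly elliptic}\\
12&3&[0;0,2]&3&\text{general type}\\ \hline
14&0&[3;0,0]&-7&\text{rational}\\
14&1&[2;0,1]&-4&\text{K3 blown up at four points}\\
14&2&[1;1,1]&-1&\text{properly elliptic}\\
14&3&T&2&\text{general type}\\
14&4&[0;1,2]&5&\text{general type}
\end{array}
\]
\end{theorem}

In particular, every triple plane with $d\le14$ is a flat limit of smooth ones. The proof occupies the rest of this section.

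\subsection{The case $h^1(\OO_X)>0$}

\begin{proposition}\label{prop:h1}
Assume $h^1(\OO_X)>0$ and $d\le16$. Then $d=6n$ with $n\in\{1,2\}$. Moreover $X$ is the fibre product of a basic exceptional example with a morphism $\varphi:\PP^2\to\check\PP^2$ given by forms of degree $n$.
\end{proposition}

\begin{proof}
Since $X$ is normal and projective, ${\rm Pic}^0(X)$ is an abelian variety of dimension $h^1(\OO_X)$ (see \cite[\S5]{K}). The Poincar\'e bundle gives a non--constant morphism $a:X\to A$ to the dual abelian variety. The sum of the values of $a$ on the fibres of $\pi$ is a morphism $\PP^2\to A$. It is constant, and after a translation we may assume it is zero. Let $\theta$ be the pull--back by $a$ of an ample class. It is nef, and $C\cdot\theta>0$.

Write $\pi^*B_1=2R_1+R_0$ and $\pi^*B_2=3R_2$, so that $K_X=-3C+R_1+2R_2$ as Weil divisors. On $R_2$ we have $3a=0$, hence $\theta\cdot R_2=0$. Both $R_0$ and $R_1$ map birationally to $B_1$, and on the normalization of $B_1$ we have $a|_{R_0}=-2a|_{R_1}$. Hence $\theta\cdot R_0=4\,\theta\cdot R_1$. It follows that $d\,C\cdot\theta=\pi^*B\cdot\theta=6R_1\cdot\theta$, and by the projection formula
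\begin{equation}\label{eq:key}
K_\tX\cdot\theta=\Big(\frac d6-3\Big)\,C\cdot\theta .
\end{equation}
This is negative, so $\tX$ is birationally ruled over a curve $\Gamma$. The map $\tX\to A$ factors through a finite map $\Gamma\to A$. So $\Gamma$ is irrational, the curves contracted by $\tX\to X$ lie in fibres of the ruling, and the ruling descends to a morphism $f:X\to\Gamma$. The first direct image of $\OO_\tX$ on $\Gamma$ vanishes, so the Leray spectral sequence shows that $X$ has rational singularities.

The map $\varphi:y\mapsto f_*\pi^*(y)$ is a non--constant morphism from $\PP^2$ to the third symmetric product of $\Gamma$. It is therefore finite, and its image lies in a complete linear series of degree $3$ and dimension at least $2$. So $\Gamma$ is elliptic. This series embeds it as a plane cubic, and $\varphi$ maps onto $\check\PP^2$.

Let $F$ be a general fibre of $f$ and $n=C\cdot F$. As $\theta$ is numerically a multiple of $F$, equation \eqref{eq:key} reads $n(9-h)=6$. Thus
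\[
(h,n)\in\{(3,1),\ (6,2),\ (7,3),\ (8,6)\}.
\]
Since $\chi(\OO_X)=0$, Lemma \ref{lem:rat} and \eqref{eq:K2} give $K_\tX^2=-10$ in the last two cases. Lemma \ref{lem:ruled} with $L=C$ then gives $3+n(2h-9)\ge10(n-1)$, that is, $18\ge20$ and $45\ge50$ respectively. Hence $n\le2$ and $h=3n$.

The lines through a point $t\in\Gamma$ form a line of $\check\PP^2$, whose pull--back by $\varphi$ is $\pi_*f^*(t)$. So $\varphi$ is given by forms of degree $n$. The morphism $X\to\PP^2\times_{\check\PP^2}\Gamma[2]$ defined by $\pi$ and $f$ is bijective over a general point of $\PP^2$. It induces an injection $\OO\oplus\varphi^*\Omega^1\to\OO\oplus E$ between bundles of the same rank and degree, which must be an isomorphism.
\end{proof}

Conversely, these fibre products form a flat family over the irreducible variety of pairs $(\Gamma,\varphi)$. The sequence
\[
0\to\varphi^*\Omega^1\to\OO(-n)^3\to\OO\to0
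\]
shows that they are connected, with $h^1(\OO_X)=1$ and $h^2(\OO_X)=0$. By Kleiman's transversality theorem they become smooth when $\varphi$ is composed with a general projectivity. This accounts for the first two families of Theorem \ref{thm:main}.

\subsection{The case $h^1(\OO_X)=0$}
Recall that a bundle $\G$ on $\PP^2$ is \emph{$0$--regular} if $H^1(\G(-1))=H^2(\G(-2))=0$. Such a bundle is globally generated.

\begin{lemma}\label{lem:bundles}
A $0$--regular bundle $\G$ of rank $2$ with $c_1(\G)\le3$ is either $T$, or of type $[k;u,v]$ with $u\ge0$ and $k+u+v=c_1(\G)$.
\end{lemma}

\begin{proof}
The minimal free resolution has the form
\[
0\to\bigoplus_{i=1}^k\OO(a_i)\to\bigoplus_{j=1}^{k+2}\OO(b_j)\to\G\to0,
\]
with $-1\le a_1\le\dots\le a_k$ and $0\le b_1\le\dots\le b_{k+2}$ by regularity.

We have $b_i>a_i$ for all $i\le k$ (compare \cite{BS}). Otherwise, by minimality, $\bigoplus_{j\ge i}\OO(a_j)$ would be a subbundle of $\bigoplus_{j>i}\OO(b_j)$. The quotient would be a line bundle, so the inclusion would split, against minimality. Now
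\[
c_1(\G)=\sum_{i=1}^k(b_i-a_i)+b_{k+1}+b_{k+2}.
\]
If $k\ge1$ and $b_k\ge1$, this forces $k=1$, $a_1=0$ and $b_1=b_2=b_3=1$, so $\G=T$. Otherwise $b_i=0$ and $a_i=-1$ for all $i\le k$.
\end{proof}

\begin{proposition}\label{prop:list}
If $h^1(\OO_X)=0$ and $d\le14$, then $\F$ appears in the table of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Let first $d\le6$. Since $C$ is connected and $H^1(\OO_X)=0$, we have $H^1(\OO_X(-C))=0$, hence $H^1(\F)=H^1(E(-1))^\vee=0$. Also $H^2(\F(-1))=H^0(E)^\vee=0$. So $\F(1)$ is $0$--regular, with $c_1=h-2\le1$. By Lemma \ref{lem:bundles} it is $\OO^2$, $\OO\oplus\OO(1)$ or $T(-1)$. The last case gives $E=\Omega^1$, which has $H^1\ne0$.

Let now $d\ge8$, so that $g\ge2$. Then
\[
3+h^0(E(1))=h^0(\OO_X(C))\le1+h^0(\OO_C(C))\le3 .
\]
Thus $H^2(\F(-2))=H^0(E(1))^\vee=0$. Moreover $H^1(\F(-1))=0$ by hypothesis. So Lemma \ref{lem:bundles} applies to $\F$. It gives the bundles of the table and two more types, $[0;0,3]$ and $[1;0,2]$, both with $d=14$.

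For these two types $\F$ has a rank one quotient $Q$, equal respectively to $\OO$ and to $\mathcal I_y(1)$ for some point $y$. The image of $\eta$ in $H^0(\OO(-1))$, respectively in $H^0(\mathcal I_y^3(2))$, is zero, since these spaces vanish. So $X'$ contains the rational section of $P$ defined by $Q$. This contradicts the irreducibility of $X'$.
\end{proof}

\subsection{Irreducibility and existence}
Fix a row of the table. Each bundle $\F$ in it has $h^0(\F(-1))=p$ and $h^i(\F(-1))=0$ for $i>0$. So every cover built on it is connected and has the stated invariants.

If $\F$ is split or $\F=T$, the covers are parametrized by a vector space. In the other rows the bundles are parametrized by a non--empty open subset $U$ of a vector space of matrices, and they are $0$--regular. A tensor product of $0$--regular bundles on $\PP^2$ is $0$--regular \cite[Prop.~1.8.9]{L}, hence so is $S^3\F$. Since $6-h\ge-1$, the bundle $(S^3\F)(6-h)$ has no higher cohomology. Therefore the pairs consisting of a matrix and a section $\eta$ form a vector bundle over $U$.

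In all cases we get an irreducible parameter space, in which normality and smoothness are open conditions. We must find a smooth member.

If $d\le12$, or if $d=14$ and $p\ge3$, the rank $4$ bundle $(S^3\F)(6-h)$ is globally generated. Then a general $\eta$ has no zeros, and $X=X'$ is smooth by Bertini's theorem. The three remaining rows are covered by the next result. For their existence see also \cite{FPV} when $p=0$ and \cite{IPR} when $p=2$.

\begin{proposition}\label{prop:exist}
Let $d=14$ and $p\le2$. For general $\F$ and $\eta$ the cover is smooth. It is rational if $p=0$, a K3 surface blown up at four points if $p=1$, and properly elliptic if $p=2$.
\end{proposition}

\begin{proof}
Put $k=3-p$. The bundle $\F$ is a quotient of $\OO^{2k-1}\oplus\OO(1)^{p}$. This gives sections $y_1,\dots,y_{2k-1}$ of $\xi$ and $w_1,\dots,w_p$ of $\xi-H$. Let $x$ be the column of coordinates of $\PP^2$. The $k$ equations of $P$ in $\PP(\OO^{2k-1}\oplus\OO(1)^p)$ can be written as $Mx=0$, where $M$ is a $k\times3$ matrix of sections of $\xi$. Modulo the $w_j$, it is a general matrix $M_0(y)$ of linear forms.

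On $P$, the cross product of two rows of $M$ equals $s\,x$ for a section $s$ of $2\xi-H$. Let $\Sigma\subset P$ be the scheme defined by these sections $s$ and by the $w_j$. Then $\mathcal I_\Sigma(2\xi-H)$ is globally generated, and
\[
\Sigma=\{(x,y)\in\PP^2\times\PP^{2k-2}:\ {\rm rk}\,M_0(y)\le1,\ M_0(y)x=0\}.
\]
The rank condition defines a general zero--dimensional linear section of the Segre variety $\PP^{k-1}\times\PP^2$, that is, $\binom{k+1}2$ reduced points. So $\Sigma$ is a disjoint union of $\binom{k+1}2$ smooth rational curves $\sigma$, with $\xi\cdot\sigma=0$ and $H\cdot\sigma=1$. In particular every member of $|3\xi-H|$ contains $\Sigma$.

The sheaf $\mathcal I_\Sigma(3\xi-H)$ is globally generated, so a general $X'$ is smooth off $\Sigma$. Along $\Sigma$, the differential of its equation is a general section of a globally generated rank $2$ bundle on a curve, and has no zeros. Thus $X'$ is smooth.

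On a fibre of $P\to\PP^2$, the sections of $\mathcal I_\Sigma(2\xi-H)$ span a space of dimension at least $1$, and at least $2$ if the fibre misses $\Sigma$. Multiplying by the sections of $\xi$ raises these bounds to $2$ and $3$. The fibres meeting $\Sigma$ depend on one parameter, and the others on two. So a general $X'$ contains no fibre, and $X=X'$. It has $q=0$, $p_g=p$ and $K_X^2=3p-7$.

If $p=0$, then $K_X\cdot\xi=K_X^2+K_X\cdot C=-2$ with $\xi$ nef, so $X$ is rational.

If $p=1$, the surface $w_1=0$ is the $y$--plane blown up at three points, with exceptional divisor $\Sigma$. It cuts $X$ along $\Sigma$ and a general line. So $K_X$ is the sum of four disjoint smooth rational curves. They are $(-1)$--curves by adjunction, and contracting them gives a K3 surface.

If $p=2$, then $\Sigma$ is a $(-1)$--curve defined by $w_1=w_2=0$. So $|K_X-\Sigma|$ is a base point free pencil. It is elliptic because $K_X\cdot(K_X-\Sigma)=0$, and $X$ is properly elliptic because $p_g=2$.
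\end{proof}

\subsection{Projective models}\label{ssec:models}
We now identify $P$ and $X'$ in the other rows. These descriptions hold for \emph{all} members of each family. Together with \eqref{eq:K2} they give the remaining entries of the table, and so complete the proof of Theorem \ref{thm:main}.

\begin{itemize}
\item[(a)] For $(d,p)=(4,0),(8,0),(12,2)$ we have $P=\PP^2\times\PP^1$. The surface $X'$ has bidegree $(1,3),(2,3),(3,3)$ respectively.

\item[(b)] For $(d,p)=(6,0),(12,3)$ we have $E=\OO(-m)\oplus\OO(-2m)$ with $m=1,2$. One extreme coefficient of $\eta$ is a constant, which is non--zero as $X'$ is irreducible. So $X$ is a surface $z^3+a_{2m}z+b_{3m}=0$ in $\PP(1,1,1,m)$.

\item[(c)] For $(d,p)=(10,1),(14,4)$, the threefold $P$ is the blow--up of $\PP^3$ at a point $o$. Let $L$ be the plane class and $G=L-H$ the exceptional divisor. Then $X'\sim4L-G$, respectively $X'\sim5L-2G$. So $\pi$ is induced by the projection from $o$ of a quartic smooth at $o$, respectively of a quintic double at $o$.

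\item[(d)] For $(d,p)=(10,0),(14,3)$, the threefold $P\subset\PP^2\times\check\PP^2$ is the flag variety. The surface $X'$ has bidegree $(1,3)$, respectively $(2,3)$. Its projection to $\check\PP^2$ has degree $1$, respectively $2$.

\item[(e)] For $(d,p)=(12,1)$ the equation of $P$ is $x_0y_0+x_1y_1+Q(x)w=0$, with $Q$ a quadratic form and $Q(0,0,1)\ne0$. So $P$ is the blow--up of a smooth quadric threefold along a line. The surface $X'$ is the pull--back of a cubic section, which is projected from that line.

\item[(f)] For $(d,p)=(12,0)$, the threefold $P\subset\PP^2\times\PP^3$ is defined by $M(y)x=0$, with $M$ a $2\times3$ matrix of linear forms. It maps birationally to $\PP^3$, as $\xi^3=1$. The surface $X'$ is the pull--back of a cubic surface, which is mapped to $\PP^2$ by the minors of $M$.
\end{itemize}

\begin{remark}
For $d=16$, Proposition \ref{prop:h1} and the proof of Proposition \ref{prop:list} still show that $\F$ is $0$--regular. However $d$ and the numbers $h^i(\OO_X)$ no longer determine an irreducible family. Indeed the smooth triple planes of type VII in \cite{FPV} have $d=16$ and $p_g=q=0$, and include both rational surfaces and blown--up Enriques surfaces.
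\end{remark}

\section{A bound for the irregularity}\label{sec:irr}

In this section $d$ is arbitrary. Xiao \cite{X} proved that a non--trivial fibration of genus $g$ over $\PP^1$ has $2q\le g+1$, which in our notation reads $d\ge4q+2$. For triple planes more is true.

\begin{theorem}\label{thm:irr}
Let $X$ be a triple plane with $q>0$ which is neither a cone nor a basic exceptional example. If the Albanese image of $\tX$ is a curve, then $d\ge4q+6$. If it is a surface, then $d\ge4q+4$.
\end{theorem}

\begin{proof}
\emph{The case $q=1$.} We have to exclude $d\le8$. By Theorem \ref{thm:main}, $X$ is then as in (a) or (b) of Section \ref{ssec:models}. If $d=4$ it is rational. If $d=6$ it is a normal cubic surface, hence rational or a cone.

If $d=8$, then $X'\to\PP^1$ is a family of conics. If the general one is smooth, $X$ is rational. Otherwise, by generic smoothness, the singular locus of $X'$ dominates $\PP^1$. As this locus lies over a finite subset of $\PP^2$, all the conics are singular at a fixed point. Then $X$ is a cone.

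\emph{The case of an Albanese pencil $f:\tX\to\Gamma$ of genus $q\ge2$.} We first recall Pompilj's argument \cite{P}. The divisors $f_*\pi^*(y)$, for $y\in\PP^2$ general, move in a base point free linear series of degree $3$. As $q\geq2$, it is a pencil, and it defines a triple cover $\tau:\Gamma\to\PP^1$. We get $\psi:\PP^2\dashrightarrow\PP^1$ with $\psi\circ\pi=\tau\circ f$, and $X$ is birational to the fibre product. The general member of $\psi$ is the image of a fibre $F$ of $f$, so it is irreducible of degree $n=C\cdot F$. Since $X$ is not a cone, $n\ge2$.

By biduality, distinct general members of $\psi$ have distinct dual curves. So a general line is tangent to a member of $\psi$ at a general point $y$ of the plane. Then $f|_C$ is ramified at the three points over $y$. Hurwitz's formula gives
\[
2g-2\ge n(2q-2)+3\geq 4q-1.
\]
Hence $g\ge2q+1$, that is, $d\ge4q+6$.

\emph{The case of Albanese dimension $2$.} The space $V=H^0(\Omega^1_\tX)$ restricts injectively to $C$, since $C$ is big and nef. As $C$ is general, $V$ generates a locally free subsheaf $\mathcal V\subset\Omega^1_\tX|_C$ of rank $2$. A general $\omega\in V$ has no zeros as a section of $\mathcal V$, so we have an exact sequence
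\[
0\to\OO_C\xrightarrow{\ \omega\ }\mathcal V\xrightarrow{\ \omega\wedge\ }\det\mathcal V\to0 .
\]
Therefore $W=(\omega\wedge V)|_C\subset H^0(K_\tX|_C)$ has dimension $q-1\geq1$.

Let $s,t\in H^0(\OO_\tX(C))$ be independent on $C$. Then $sW\ne tW$, because multiplication by the non--constant function $s/t$ has no eigenvector. So $\dim(sW+tW)\ge q$. This space lies in the image of $H^0(K_\tX+C)\to H^0(K_C)$, which has dimension $g-q$ because $H^1(K_\tX+C)=0$. Hence $g\ge2q$, that is, $d\ge4q+4$.
\end{proof}

\begin{example}\label{ex:pencils}
The table below lists some triple planes $X(\psi,\tau)$. We prescribe the branching of $\tau$ over $0$ and $\infty$, and take the other branch points simple and general. Such $\tau$ exist by Riemann's existence theorem, and $d$ is computed as in Section \ref{ssec:two}.
\[
\begin{array}{c|c|c|c|c|c}
&\psi&\text{over }0&\text{over }\infty&g(\Gamma)&d\\ \hline
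1&xy/z^2&\text{none}&\text{simple}&q&4q+6\\
2&xy/z^2&\text{none}&\text{none}&1&12\\
3&x^2y/z^3&\text{simple}&\text{total}&1&10\\
4&x^2y/z^3&\text{simple}&\text{simple}&1&14\\
5&(y^2z+x^3+xz^2)/z^3&\text{none}&\text{total}&1&12\\
6&(x^2+y^2+z^2)^2/(x^3y)&\text{simple}&\text{total}&1&14
\end{array}
\]
None of them is cyclic. In rows 1--4 the curves of the pencil are rational, so $\tX$ is ruled over $\Gamma$. Row 1 shows that the first bound of Theorem \ref{thm:irr} is sharp for every $q\ge1$.

In rows 5 and 6 the curves of the pencil have genus $1$ and varying modulus. This is clear in row 5. In row 6 they are quartics with two cusps, and the member through $[\sqrt3:1:0]$ is irreducible with one further node. So in both rows $\chi(\OO_\tX)\ge1$, and hence $q=1$ and $p_g\ge1$.
\end{example}

\section{Branch curve of degree 10}\label{sec:10}

\begin{theorem}\label{thm:10}
A triple plane with $d=10$ is either rational with $E=\Omega^1(-1)$, or is obtained by projecting a normal quartic surface from a smooth point. In particular it is never properly elliptic.

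If $q=1$, then $\tX$ is a minimal elliptic ruled surface blown up at $N$ points, and $C$ is the strict transform of an $n$--section passing simply through them, with
\[
(n,N)=(2,5)\quad\text{or}\quad(n,N)=(3,3).
\]
Both cases occur for non--cyclic triple planes.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we are in case (c) or (d) of Section \ref{ssec:models}. In case (d), $X$ is rational and $E=\Omega^1(-1)$. In case (c), the singular locus of the quartic $S$ lies on finitely many lines through $o$ and does not contain $o$. So it is finite, and $S$ is normal.

Let $S'$ be the minimal desingularization of $S$ and $L$ the plane class. Then $K_{S'}=-Z$, with $Z\ge0$ exceptional. If $Z=0$, then $S'$ is a K3 surface. Otherwise it has Kodaira dimension $-\infty$.

Assume $q=1$, and set $N'=-K_{S'}^2$ and $n=L\cdot F$, with $F$ a general fibre of the ruling. Lemma \ref{lem:ruled} gives
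\[
\sum_{i=1}^{N'}m_i(n-m_i)=4,
\]
so $N'\ge1$ and $n\ge2$.

Suppose $N'=1$. Then each component of a fibre is a whole fibre or a $(-1)$--curve, so it meets $L$. Hence $Z$ has only horizontal components, and $Z\cdot F=2$. By vanishing and Riemann--Roch, $h^0(L-Z)=h^0(K_{S'}+L)=2$. Since $h^0(L)=4$ and $\OO_Z(L)\cong\OO_Z$, we get $h^0(\OO_Z)\ge2$. So $Z$ is twice a section, or the sum of two disjoint sections. These sections have negative square, so $Z^2\le-2$. This contradicts $Z^2=-N'=-1$.

Thus $N'\ge2$, and the only solutions are $(n,N')=(2,4)$ and $(3,2)$, with all $m_i=1$.

Finally, $\tX$ is the blow--up of $S'$ at $o$. Indeed, a curve on this blow--up contracted by the projection comes either from an exceptional curve of $S'\to S$ or from a line through $o$. As $n\ge2$, such a line is a proper component of a fibre of $S'$, and so has square at most $-2$ after the blow--up. Hence no $(-1)$--curve is contracted, and $N=N'+1$.

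The two cases are realized by row 1 (with $q=1$) and row 3 of Example \ref{ex:pencils}.
\end{proof}

\begin{remark}
Conversely, projecting any normal quartic from a smooth point gives a triple plane with $g=3$, hence $d=10$. So the triple planes of the case left open in \cite{CM} are exactly the projections of the normal quartics of elliptic ruled type. These quartics were classified by Umezu \cite{U}; see also \cite{IN}. In the simplest example $B$ consists of five conics of the pencil $xy=\lambda z^2$. This does not conflict with Du Val's exclusion of the case, since he assumes that $B$ has only cusps.
\end{remark}

\section{Branch curve of degree 12 and 14}\label{sec:1214}

\subsection{Two examples}
Both examples are singular members of the family with $d=12$ and $p=3$.

\begin{example}
It is observed in \cite{CM} that projecting an Enriques sextic from a vertex of its tetrahedron gives a triple plane with $d=12$ which is missing from Du Val's list. Put $m=xyz$ and $s=x^2y^2+y^2z^2+z^2x^2$. The sextic has equation
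\[
m^2+sw^2+mw(Q_2+Q_1w+Q_0w^2)=0,
\]
with $Q_i$ a form of degree $i$ in $x,y,z$. Setting $u=m/w$ we get
\[
u^3+Q_2u^2+(s+mQ_1)u+Q_0m^2=0 .
\]
The discriminant already has degree $12$, so this sextic in $\PP(1,1,1,2)$ is normal, and it is the triple plane in question.
\end{example}

\begin{example}\label{ex:ab}
Let $\alpha=x(x^3+8y^3)$ and $\beta=x^6-20x^3y^3-8y^6$. They satisfy the classical identity $\alpha^3-\beta^2=64y^3(x^3-y^3)^3$. Consider the surface
\[
X:\quad z^3-3\alpha z+2\beta+t^6=0\quad\text{in }\PP(1,1,1,2),
\]
as a triple cover of the plane $[x:y:t]$.

By the identity, the curve $D=X\cap\{t=0\}$ has four ordinary cusps, lying over $y(x^3-y^3)=0$, and no other singularity. Being connected, it is irreducible. The surface $X$ is singular only at these four points, where it has local equation $u^2+v^3+t^6=0$. These are simple elliptic singularities. Each is resolved by an elliptic curve $Z_i$ with $Z_i^2=-1$, along which $t$ vanishes simply.

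Since $\omega_X=\OO_X(1)$ and $\chi(\OO_X)=4$, we get $K_\tX=C-\sum Z_i$ and $\chi(\OO_\tX)=0$. So the strict transform of $D$ is a canonical divisor of square $-1$, hence a $(-1)$--curve. Contracting it gives a surface with $K=0$ and $\chi=0$, that is, an abelian surface. Thus $d=12$, $p_g=1$, $q=2$, and the second bound of Theorem \ref{thm:irr} is attained.

The images of the $Z_i$ form Hirzebruch's configuration of four elliptic curves through a point \cite{H}. For related hypersurface models of special abelian surfaces see \cite{CLM}.
\end{example}

\subsection{The possible invariants}

\begin{theorem}\label{thm:pgq}
The pairs $(p_g,q)$ of triple planes with $d=10,12,14$ are exactly the following.
\[
\begin{array}{c|l|l|c}
d&q=0&q>0,\ \text{not cones}&\text{cones}\\ \hline
10&0\le p_g\le1&(0,1)&(0,3)\\
12&0\le p_g\le3&(0,1),\ (1,1),\ (1,2)&(0,4)\\
14&0\le p_g\le4&(0,1),\ (1,1),\ (0,2)&(0,5)
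\end{array}
\]
\end{theorem}

We first deal with the irregular surfaces of positive geometric genus.

\begin{proposition}\label{prop:pgq}
Let $d\in\{12,14\}$, $p_g\ge1$ and $q\ge1$. Then either $(p_g,q)=(1,1)$, or $d=12$ and $(p_g,q)=(1,2)$.
\end{proposition}

\begin{proof}
Suppose not. Let $S_0$ be the minimal model of $\tX$. We denote by $K_0$ its canonical class and the pull--backs of that class, so that $K_0\cdot C\le d-9$. We claim that $d=14$ and that one of the following holds:
\begin{itemize}
\item[(A)] $S_0$ is abelian;
\item[(B)] $S_0=(D\times F)/G$, where $G$ is a finite group of translations of an elliptic curve $F$, and $D\to D/G$ is a ramified $G$--cover of an elliptic curve;
\item[(C)] $S_0$ is of general type, with $K_0^2\ge2p_g\ge4$.
\end{itemize}

In Kodaira dimension $0$ we have (A). In Kodaira dimension $2$ we have $p_g\ge q$, so $p_g\ge2$. A minimal irregular surface of general type satisfies $K^2\ge2p_g$ \cite{De}, which gives (C). The index theorem then gives $(d-9)^2\ge12$, so $d=14$.

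In Kodaira dimension $1$, let $F$ be a general fibre of the elliptic fibration and $b$ the genus of the base. We have $C\cdot F\ge3$. Otherwise $F$ would be a double cover of a moving line, and the residual curves over these lines would cover $\tX$ by rational curves. The canonical bundle formula now gives $2b-2+\chi(\OO_{S_0})\le1$. If $\chi>0$, then $b=q$ and $(p_g,q)=(1,1)$, which we excluded. So $\chi=0$ and $2\le q\le b+1$, whence $b=1$ and $q=2$. An elliptic surface with $\chi=0$ and $q=b+1$ is a quotient of a product by a group acting by translations on the fibre (see \cite{Se}). This is (B). In (A) and (B) we have $(p_g,q)=(1,2)$, so $d=14$ by our assumption. The claim is proved.

In case (B) we have $K_0\equiv tF$ with $t=\sum(1-1/\mu_j)$, where the $\mu_j$ are the branching orders of $D\to D/G$. An abelian cover cannot have exactly one branch point. So $t\ge1$, and $t=1$ only if there are two double fibres. Moreover every effective divisor on $S_0$ is nef, since this holds on the \'etale cover $D\times F$.

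We now go through the families with $d=14$, noting that $p\ge p_g\ge1$. By \eqref{eq:K2} and \eqref{eq:KY}, the base point free class $\xi=K_{X'}+C$ satisfies, on $Y$,
\[
\xi^2=3p+6,\qquad K_0\cdot\xi\le K_Y\cdot\xi\le3p-2 .
\]
For $p\le3$ the index theorem gives $K_0^2\le49/15$, which excludes (C).

\emph{The case $p=1$.} In (B) we would have $K_0\cdot\xi\ge F\cdot\xi\ge2$, which is too large. In (A), the inequality $K_Y\cdot\xi\le1$ shows that the image $\xi_0$ of $\xi$ on $S_0$ has $\xi_0^2\le10$. Then $h^0(\xi_0)\le5$, whereas $h^0(\xi_0)\ge h^0(\F)=6$.

\emph{The case $p=2$.} Here $P$ has equation $l(x)y+Q_1(x)w_1+Q_2(x)w_2=0$, with $l$ linear and $Q_1,Q_2$ quadratic. The section $\eta$ lifts to $S^3(\OO\oplus\OO(1)^2)(-1)$, because the kernel of the map onto $(S^3\F)(-1)$ is a sum of line bundles. So $X'$ is cut out by a cubic form in $y,w_1,w_2$, in which the coefficient of $y^i$ has degree $2-i$ in $x$.

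Fixing $[w_1:w_2]$, we get an intersection of two quadrics in the space $\PP^3$ with coordinates $x,y$. Such a curve has at most one irrational component, and that component has genus $1$. As $\tX$ is not ruled, it is birational to an elliptic fibration over $\PP^1$. So $q\le1$ and $\tX$ is not of general type. This excludes (A), (B) and (C).

\emph{The case $p=3$.} By Section \ref{ssec:models}(d), $\tX$ is birational to a double plane. We use de Franchis' argument. The involution acts as $-1$ on holomorphic $1$--forms, so the wedge of two of them is invariant, hence zero. This excludes (A) and (B).

\emph{The case $p=4$.} By Section \ref{ssec:models}(c), $X$ is birational to a quintic $S\subset\PP^3$, whose singular locus lies on finitely many lines. If $S$ is singular along a line, the planes through that line cut residual curves of degree at most $3$, and we conclude as for $p=2$.

So $S$ is normal. By \cite{NU}, no normal quintic in $\PP^3$ is birational to an abelian surface, which excludes (A). Let $S'$ be the minimal desingularization of $S$ and $L$ the plane class. Then $K_{S'}=L-Z$ with $Z$ effective and exceptional, and $Z\ne0$ because $q>0$. In particular $L^2=K_{S'}\cdot L=5$.

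In case (B) we have $K_0\cdot L=t\,F\cdot L$ with $F\cdot L\ge3$, and $F\cdot L$ is even if $t=1$. Hence $K_0\cdot L\ge4$. It follows that the image $L_0$ of $L$ on $S_0$ has $L_0^2\le6$. The image of $Z$ is then an effective divisor with square $(L_0-K_0)^2\le6-8<0$, a contradiction.

In case (C) the index theorem gives $(K_0\cdot L)^2\ge20$. So $K_0\cdot L=5$ and $S'=S_0$. From $4\le K_0^2=5+Z^2$ we get $Z^2=-1$, $K_0^2=4$ and $p_g=2$. Thus $Z$ lies over a single point. As $Z$ is non--positive on all exceptional curves, $Z=Z_f+Z'$, where $Z_f$ is the fundamental cycle and $Z'\ge0$. Since $-1=Z^2\le Z_f^2+(Z')^2$, we have $Z'=0$. Hence $h^0(\OO_Z)=1$ and $p_g=h^0(L-Z)\ge3$, a contradiction. (Compare \cite{U2} for this last case.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pgq}]
If $q=0$, we use $p_g\le h^2(\OO_X)$ and Theorem \ref{thm:main}, whose smooth members realize all the listed values. If $q>0$ and $p_g=0$, the Albanese image is a curve, so $X$ is a cone or $d\ge4q+6$ by Theorem \ref{thm:irr}. If $q>0$ and $p_g>0$, then $d\ne10$ by the proof of Theorem \ref{thm:10}, and Proposition \ref{prop:pgq} applies. So there are no other pairs.

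Rows 1--4 of Example \ref{ex:pencils} realize $(0,1)$ in each of the three degrees, and $(0,2)$ for $d=14$. Rows 5 and 6 have $q=1$ and $p_g\ge1$, so they realize $(1,1)$ by Proposition \ref{prop:pgq}. Example \ref{ex:ab} realizes $(1,2)$, and cones give the last column.
\end{proof}

\end{document}
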